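\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thma}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\Oh}{\mathcal O}

\begin{document}
\title{\bf Endpoint jump and variational inequalities for rough operators with singular kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}\small
{\bf ABSTRACT\ } We prove weak type $(1,1)$ jump and variational inequalities for the truncated singular integrals and the averages
$$T_\varepsilon f(x)=\int_\varepsilon^\infty\!\!\int_{\mathbf S^{n-1}}\Omega(\theta)f(x-r\theta)\,d\Sigma(\theta)\frac{dr}r,$$
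$$M_{\Omega,t}f(x)=\frac1{t^n}\int_0^t\!\int_{\mathbf S^{n-1}}\Omega(\theta)f(x-r\theta)\,d\Sigma(\theta)\,r^{n-1}dr,$$
where $\Sigma$ is a singular continuous measure built from a random Cantor set. Almost surely, the inequalities hold for all $n\ge2$ and all $\Omega\in L\log L(\Sigma)$, with mean zero in the first case. Thus the theorems of Christ--Rubio de Francia, Seeger, Lai and Bhojak--Shrivastava extend to kernels carried by a Lebesgue null set.
\end{minipage}
\end{center}

\section{Introduction}

Let $\mathcal F=\{F_t\}_{t>0}$ be a family of measurable functions on $\R^n$, $n\ge2$, continuous in $t$ at almost every point. Its $\rho$-variation is
$$V_\rho(\mathcal F)(x)=\sup_{t_0<t_1<\dots<t_N}\Big(\sum_i|F_{t_i}(x)-F_{t_{i-1}}(x)|^\rho\Big)^{1/\rho}.$$
Its $\lambda$-jump function $N_\lambda(\mathcal F)(x)$ is the largest number of non-overlapping intervals $[s_i,t_i]$ with $|F_{t_i}(x)-F_{s_i}(x)|>\lambda$. Bounds for these quantities go back to L\'epingle \cite{Lep} and Bourgain \cite{Bou}. They give pointwise convergence in a quantitative form.

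Let $\Sigma$ be a finite positive measure on $\mathbf S^{n-1}$ and let $\Omega\in L^1(\Sigma)$. Put
$$S_rf(x)=\int\Omega(\theta)f(x-r\theta)\,d\Sigma(\theta)$$
and
\begin{equation}\label{ops}
T_\varepsilon f=\int_\varepsilon^\infty S_rf\,\frac{dr}r,\qquad M_{\Omega,t}f=\frac1{t^n}\int_0^tS_rf\,r^{n-1}dr.
\end{equation}
Both operators map $L^1$ continuously into $L^1_{\rm loc}$. We write $\mathcal T=\{T_\varepsilon\}_{\varepsilon>0}$ and $\mathcal M_\Omega=\{M_{\Omega,t}\}_{t>0}$. For $\mathcal T$ we assume
\begin{equation}\label{canc}
\int\Omega\,d\Sigma=0.
\end{equation}

When $\Sigma$ is surface measure, these are the classical rough operators. Their jump and variational inequalities on $L^p$, $1<p<\infty$, were proved in \cite{CJRW,JSW,DHL}, and the weighted ones by Chen, Ding, Hong and Liu \cite{CDHL}. For $\Omega\in L\log L$, weak type $(1,1)$ is due to Christ and Rubio de Francia \cite{CR} for the maximal average, to Seeger \cite{Se} for the singular integral in all dimensions, and to Lai \cite{Lai} for its maximal truncation. The strongest form is the following.

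\begin{thma}[\cite{BS}]
Let $\Sigma$ be surface measure and let $\Omega\in L\log L(\mathbf S^{n-1})$ satisfy \eqref{canc}. Then $f\mapsto\lambda\sqrt{N_\lambda(\mathcal Tf)}$ is of weak type $(1,1)$, uniformly in $\lambda>0$.
\end{thma}

For more singular kernels the endpoint often fails. Chen, Ji and Wang \cite{CJW} answered a question of Stein by finding $\Omega\in L^1(\mathbf S^{n-1})$ whose maximal average is not of weak type $(1,1)$. They also showed that $L(\log L)^{1/2}$ suffices for this operator in the plane. There are counterexamples for singular integrals with $H^1$ kernels \cite{H1,ZJ} and for lacunary spherical means \cite{Sph}. For measures on curved hypersurfaces, Seeger, Tao and Wright \cite{STW} obtained weak type $L\log\log L$.

One might therefore expect weak type $(1,1)$ to fail for every singular $\Sigma$, apart from those assembled from atoms and great subspheres. The purpose of this paper is to show that, on the contrary, the whole endpoint theory holds for a natural class of singular measures.

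Fix integers $b,m$ with $\sqrt b<m<b$, and set
$$d=\frac{\log m}{\log b}\in\Big(\frac12,1\Big),\qquad a=1-d.$$
Let $\K_0=\{[0,1]\}$. To obtain $\K_{j+1}$, cut each interval of $\K_j$ into $b$ equal parts and keep $m$ of them, chosen uniformly and independently of all other choices. Let $K$ be the limit set, and let $\nu$ be the probability measure on $K$ that gives mass $m^{-j}$ to each interval of $\K_j$. From now on $\Sigma$ is defined by
\begin{equation}\label{Sigma}
\int F\,d\Sigma=\sum_\pm\int_{[0,1]^{n-2}}\int F\Big(\pm\frac{(1,u,\eta)}{|(1,u,\eta)|}\Big)\,d\nu(u)\,d\eta .
\end{equation}
The variable $\eta$ is absent when $n=2$. The support of $\Sigma$ has dimension $n-2+d<n-1$, and every great subsphere is $\Sigma$-null.

\begin{theorem}\label{thm:T}
For almost every $\nu$ and every $n\ge2$ there is $C=C(\nu,n)$ with the following property. If $\Omega$ satisfies \eqref{canc} and
\begin{equation}\label{LlogL}
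\int|\Omega|\log(e+|\Omega|)\,d\Sigma\le1,
\end{equation}
then for all $f\in L^1(\R^n)$ and $\alpha,\lambda>0$,
\begin{equation}\label{main}
\big|\big\{\lambda\sqrt{N_\lambda(\mathcal Tf)}>\alpha\big\}\big|\le\frac C\alpha\|f\|_1 .
\end{equation}
Moreover, $f\mapsto V_\rho(\mathcal Tf)$ is of weak type $(1,1)$ for every $\rho>2$.
\end{theorem}

\begin{remark}\rm
The exceptional set of measures $\nu$ depends neither on $\Omega$ nor on $f$. Since $\sup_\varepsilon|T_\varepsilon f|\le V_\rho(\mathcal Tf)$, the maximal singular integral is of weak type $(1,1)$. Also, the principal value exists almost everywhere for every $f\in L^1$. We know of no earlier weak type $(1,1)$ bound, even without truncations, for a homogeneous kernel whose angular part is singular and charges no great subsphere.
\end{remark}

As in \cite{Ch,STW}, the proof removes an exceptional set made of translates of the support of the kernel, and estimates the rest in $L^2$. In \cite{STW} a density condition has to be summed over many widths, which causes a double logarithmic loss. We put this sum, a Riesz potential, into the stopping rule itself (Lemma \ref{dec}). We must then show that averaging compresses mass of large potential into a small set (Proposition \ref{comp}). This is the only step that uses randomness. It is modelled on Lyons' capacity estimate for percolation on trees \cite{Ly}, but it has to hold for all functions at once. The remaining part is treated by a Fourier estimate, Seeger's microlocal decomposition \cite{Se}, and a grouping of scales related to those in \cite{KL,BS}.

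The same argument applies to the averages.

\begin{theorem}\label{thm:M}
For almost every $\nu$, every $n\ge2$ and every $\Omega$ satisfying \eqref{LlogL}, the conclusions of Theorem \ref{thm:T} hold with $\mathcal M_\Omega$ in place of $\mathcal T$. In particular, for every $f\in L^1_{\rm loc}(\R^n)$,
$$\lim_{t\to0}M_{\Omega,t}f(x)=\frac{f(x)}n\int\Omega\,d\Sigma\qquad\text{for almost every }x.$$
\end{theorem}

\begin{remark}\rm
So all integrable functions are differentiated by the dilates of a star-shaped null set. For random Cantor sets on the line and $p>1$, see \L aba and Pramanik \cite{LP}. For random sparse sequences in $L^1$ ergodic theory, see LaVictoire \cite{LaV}. We do not treat $d\le1/2$ or self-similar Cantor measures, and we do not determine the optimal Orlicz class for surface measure.
\end{remark}

\section{Proof of Theorem \ref{thm:T} (I)}

Implicit constants may depend on $n$ and $\nu$. We write $x=(\bar x,x')\in\R^2\times\R^{n-2}$ and $I_k=(2^{k-1},2^k]$. Fix a smooth even $\phi\ge0$ of integral one, supported in the unit ball, and let $\phi_k=2^{-kn}\phi(2^{-k}\cdot)$. Let $S_r^+$ denote $S_r$ with $\Omega=1$, and define positive measures $\sigma_k$ by $\sigma_k*f=\int_{I_k}S_r^+f\,dr/r$. For a family $B=\{B_r\}_{r>0}$ put
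$$\V(B)=\sup_{t_0<\dots<t_N}\Big(\sum_i\Big|\int_{t_{i-1}}^{t_i}B_r\frac{dr}r\Big|^2\Big)^{1/2}\le\int_0^\infty|B_r|\frac{dr}r .$$
Let $\V_k(B)$ be the same supremum with all $t_i\in\overline{I_k}$.

Clearly $\lambda\sqrt{N_\lambda}\le V_2$ and $N_\lambda(\mathcal F+\mathcal G)\le N_{\lambda/2}(\mathcal F)+N_{\lambda/2}(\mathcal G)$. Set $\mathbf J(\mathcal F)=\sup_\lambda\|\lambda\sqrt{N_\lambda(\mathcal F)}\|_2$. We use the following known facts.
\begin{itemize}
\item[(J1)] $\mathbf J$ is equivalent to a seminorm. For $\rho>2$, one has $\|V_\rho(\mathcal F)\|_{1,\infty}\lesssim_\rho\sup_\lambda\|\lambda\sqrt{N_\lambda(\mathcal F)}\|_{1,\infty}$ \cite{MSZ}.
\item[(J2)] $\lambda\sqrt{N_\lambda(\mathcal F)}\lesssim\big(\sum_kV_2(\{F_t\}_{t\in\overline{I_k}})^2\big)^{1/2}+\lambda\sqrt{N_{\lambda/3}(\{F_{2^k}\}_k)}$ \cite[Lemma 1.3]{JSW}.
\item[(J3)] $\mathbf J(\{\phi_k*g\}_k)\lesssim\|g\|_2$. The same bound holds for the averages $t^{-1}\int_0^tg(x-r\theta)\,dr$, $t>0$, uniformly in $\theta$ \cite{JKRW,JSW}.
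\end{itemize}

For every outcome of the construction,
\begin{equation}\label{reg}
\nu([u-r,u+r])\approx r^d\qquad(u\in K,\ 0<r\le2).
\end{equation}
Integrating first in $u$ or in $\eta$, according to which of $|\xi_2|$ and $|\xi'|$ is larger, we get
\begin{equation}\label{slab}
\Sigma\{\theta:|\theta\cdot\xi|\le\delta|\xi|\}\lesssim\delta^d .
\end{equation}
Hence, if $|\Omega|\le1$ and $J\subset I_k$ is an interval, the multiplier of $\int_JS_r\,dr/r$ is bounded by
\begin{equation}\label{decay}
C\int(1+2^k|\theta\cdot\xi|)^{-1}d\Sigma(\theta)\lesssim|2^k\xi|^{-d}.
\end{equation}

On $\R^2$ define a probability measure $\mu$ and a potential $U$ by
$$\int F\,d\mu=\int_1^2\!\!\int F(t,tu)\,d\nu(u)\,dt,\qquad Ug(y)=\int_{|z|\le1}\frac{g(y-z)}{|z|^a}\,dz.$$
The next proposition is proved at the end of this section.

\begin{proposition}\label{comp}
For almost every $\nu$, the inequality
$$\int_{\R^2}\min\big(\mu*(g\chi_{\{Ug\ge\Lambda\}}),1\big)\,dx\lesssim\Lambda^{-d/3}\|g\|_1$$
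holds for all $0\le g\in L^1(\R^2)$ and all $\Lambda\ge1$.
\end{proposition}

Fix such a $\nu$. By (J1) it is enough to prove \eqref{main}. By splitting, scaling, approximation and Fatou's lemma, we may assume that $f\ge0$ is bounded and compactly supported, and that $\alpha$ is a large constant. Put
$$W(z)=|\bar z|^{-a}\chi_{\{|z|\le1\}},\qquad W_l=2^{-ln}W(2^{-l}\cdot).$$

\begin{lemma}\label{dec}
We can write $f=f_{-\infty}+\sum_{l\in\Z}f_l$, with nonnegative terms and $f_l=0$ for large $l$, so that:

{\rm(i)} $W_l*f_l\ge1$ almost everywhere on $\{f_l>0\}$;

{\rm(ii)} $\langle W_{l+1}*g,g\rangle\le2\|g\|_1$ whenever $0\le g\le f_{\le l}:=f-\sum_{k>l}f_k$.
\end{lemma}

\begin{proof}
Choose $l_0$ with $\|W_l*f\|_\infty\le1$ for $l>l_0$, and let $f_l=0$ for these $l$. For $l=l_0,l_0-1,\dots$, let $f_l$ maximize
$$\tfrac12\langle W_l*g,g\rangle-\|g\|_1\qquad\text{over }0\le g\le f_{\le l}.$$
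A maximizer exists because this set is weakly compact in $L^2$, and convolution with $W_l$ is compact on $L^2$ of a bounded set. Comparing $f_l$ with $(1-t\chi_A)f_l$ for measurable $A$, and letting $t\to0$, gives (i). Comparing $f_l$ with $f_l+g$, where $0\le g\le f_{\le l-1}$, gives (ii).
\end{proof}

Applying (ii) to restrictions of $f_{\le l}$ to small cubes, we see that
\begin{equation}\label{dens}
\int_{B(x,R)}f_{\le l}\lesssim R^n\qquad(R\ge2^l).
\end{equation}
In particular $f_{-\infty}\lesssim1$. It also follows that $\phi_l*\sum_{k\le l}\phi_k*f_k\lesssim1$. Expanding the square, we obtain
\begin{equation}\label{good}
\Big\|\sum_l\phi_l*g_l\Big\|_2^2\lesssim\sum_l\|g_l\|_1\qquad(0\le g_l\le f_l).
\end{equation}
Let $\bar f_l=\phi_l*f_l$ and $G=f_{-\infty}+\sum_l\bar f_l$, so that $\|G\|_2^2\lesssim\|f\|_1$. Then
\begin{equation}\label{split}
S_rf=S_rG-R_r+B_r,
\end{equation}
where
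$$R_r=\sum_{l:\,r\le2^l}S_r\bar f_l,\qquad B_r=\sum_{l:\,r\le2^l}S_rf_l+\sum_{l:\,r>2^l}S_r(f_l-\bar f_l).$$
Thus \eqref{main} follows from three inequalities:
\begin{gather}
\mathbf J(\mathcal TG)\lesssim\|G\|_2,\label{E1}\\
\|\V(R)\|_1\lesssim\|f\|_1,\label{E2}\\
|\{\V(B)>C\}|\lesssim\|f\|_1.\label{E3}
\end{gather}

\noindent{\bf Estimate of \eqref{E1}.}
We follow \cite{DR,JSW}. Let $\sum_j\Delta_j=I$ be a smooth Littlewood--Paley decomposition, with $\Delta_j$ at frequency $2^j$. For $l\in\Z$ and $r\in I_k$ put $F^l_r=S_r\Delta_{l-k}G$. We claim that
$$\|\V_k(F^l)\|_2\le c_l\|\Delta_{l-k}G\|_2,\qquad\sum_lc_l\lesssim1.$$
For $l\le0$, \eqref{canc} gives $c_l\lesssim2^l$. For $l>0$, split $\Omega$ at height $2^{dl/4}$. The large part contributes at most its $L^1(\Sigma)$ norm, which is summable in $l$ by \eqref{LlogL}. For the bounded part, apply the elementary inequality
$$V_2(h)^2\lesssim\|h\|_{L^2(dt/t)}\|th'\|_{L^2(dt/t)}$$
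to $h(t)=\int_t^{2^k}F^l_r\,dr/r$ on $I_k$. By \eqref{decay} and Plancherel's theorem, this part contributes $O(2^{-dl/4})$. The claim follows.

Let $v_k=\int_{I_k}F^l_r\,dr/r$ and $v=\sum_kv_k$. Since $v_k$ has frequency about $2^{l-k}$, we have $\|v\|_2\lesssim c_l\|G\|_2$ and
$$\Big\|\sum_{k>j}v_k-\phi_{j-l}*v\Big\|_2\lesssim\sum_k2^{-|k-j|}\|v_k\|_2 .$$
By (J2) and (J3), $\mathbf J(\{\int_\varepsilon^\infty F_r^l\,dr/r\}_\varepsilon)\lesssim c_l\|G\|_2$. We sum in $l$ by (J1), first for finitely many values of $\varepsilon$, and obtain \eqref{E1}.

\medskip\noindent{\bf Estimate of \eqref{E2}.}
By \eqref{canc}, $\|S_r\bar f_l\|_1\lesssim r2^{-l}\|f_l\|_1$. Integrate over $r\le2^l$ and sum in $l$.

\medskip\noindent{\bf Estimate of \eqref{E3}.}
This estimate does not use \eqref{canc}. Write $B=\sum_{s\in\Z}B^s$, where for $r\in I_k$,
$$B_r^s=S_rf_{k-s}\quad(s\le0),\qquad B^s_r=S_r(f_{k-s}-\bar f_{k-s})\quad(s\ge1).$$
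We shall find $\gamma>0$ and a set $E$, independent of $\Omega$, such that $|E|\lesssim\|f\|_1$ and, whenever $|\Omega|\le1$,
\begin{align}
\|\V(B^s)\|_{L^1(E^c)}&\lesssim2^{-\gamma|s|}\|f\|_1&&(s\le0),\label{small}\\
|\{\V(B^s)>C2^{-\gamma s}\}|&\lesssim2^{-\gamma s}\|f\|_1&&(s\ge1).\label{large}
\end{align}
These imply \eqref{E3}. Indeed, in $B^s$ split $\Omega$ at height $2^{\gamma|s|/2}$. The bounded parts are summed by \eqref{small} and \eqref{large}. The other parts contribute to $\V(B)$ a function of $L^1$ norm at most
$$C\|f\|_1\sum_s\int_{\{|\Omega|>2^{\gamma|s|/2}\}}|\Omega|\,d\Sigma\lesssim\|f\|_1.$$

We prove \eqref{large} in Section 3. For \eqref{small} it suffices, by scaling and summation in $l$, to find $E_0$ with
\begin{equation}\label{E0}
|E_0|\lesssim\|f_0\|_1,\qquad\int_{E_0^c}\sigma_k*f_0\lesssim2^{\gamma k}\|f_0\|_1\quad(k\le0).
\end{equation}
Tile $\R^{n-2}$ by unit cubes $P$. Fix one of them, and define functions on $\R^2$ by
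$$h=\int_Pf_0(\cdot,y')\,dy',\qquad g=\int_{3P}f_0(\cdot,y')\,dy'.$$
(If $n=2$, take $h=g=f_0$.) By Lemma \ref{dec}(i), $Ug\ge1$ almost everywhere on $\{h>0\}$. For $j<0$, let $\mu_j$ be the sum of the images of $\mu$ under $z\mapsto\pm2^jz$. Let $h_j$ be the restriction of $h$ to the set where
$$\int_{|z|\le2^j}|z|^{-a}g(y-z)\,dz\ge\tfrac12.$$
Proposition \ref{comp}, applied to $g(\pm2^j\cdot)$ with $\Lambda=2^{-jd}$, gives
$$\int\min(\mu_j*h_j,1)\lesssim2^{jd^2/3}\|g\|_1.$$
At almost every $y$ with $h(y)>h_j(y)$, the region $2^j<|z|\le1$ contributes at least $1/2$ to $Ug(y)$. So $g$ has average $\gtrsim1$ on some disc $B(y,r)$ with $r\ge2^j$. Hence $\mu_j*(h-h_j)$ vanishes outside $\{Mg>c\}$, where $M$ is the Hardy--Littlewood maximal operator. The set
$$E_P=\{Mg>c\}\cup\bigcup_{j<0}\{\mu_j*h_j>1\}$$
therefore satisfies $|E_P|\lesssim\|g\|_1$ and $\int_{E_P^c}\mu_j*h\lesssim2^{jd^2/3}\|g\|_1$.

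The function $\sigma_k*(f_0\chi_{\R^2\times P})$ is supported in $\R^2\times3P$. Its integral in $x'$ is at most $C\sum_{k-C\le j<k}\mu_j*h$. So $E_0=\bigcup_PE_P\times3P$ satisfies \eqref{E0}, and \eqref{small} is proved.

\bigskip\noindent{\bf Proof of Proposition \ref{comp}.}
By translation invariance it suffices to bound the integral over $Z=[0,1]^2$ by $C\Lambda^{-d/3}\int_{[-3,2]^2}g$. For a $b$-adic interval $Q\subset[0,1]$ of length $b^{-j}$, let
$$k_Q(z)=b^{ja}z_1^{-1}\chi_{\{1\le z_1\le2,\ z_2/z_1\in Q\}}.$$
Then $\int k_Q=m^{-j}$, and $k_Q=\frac mb\sum k_{Q'}$ almost everywhere, the sum running over all $b$ children of $Q$. For a finite positive measure $g$ put
$$h_Q=k_Q*g,\qquad A_Q=\sum_{Q'\supsetneq Q}\psi(h_{Q'}),\qquad\psi(h)=\frac h{(1+h)^2}.$$
On $Z$ these functions depend only on the restriction of $g$ to $Z^*=[-2,1]^2$.

\medskip{\it Step 1. A supermartingale.}
For $0<\beta\le1$ and a small $\kappa\in(0,1/4]$, let
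$$\Theta_\beta(h)=\beta h-\kappa\beta^2\omega(h),\qquad\omega(h)=\frac h{1+h}.$$
Note that $\beta/2\le\partial_h\Theta\le\beta$ and $0\le\partial_\beta\Theta\le h$.

Let $h_1,\dots,h_b\ge0$ and $h=\frac mb\sum h_i$. Let $X=\sum_{i\in S}\Theta_\beta(h_i)$, where $S$ is a uniformly random set of $m$ indices. We claim that
\begin{equation}\label{one}
-\log\E e^{-X}\le\Theta_\beta(h)-\tfrac\kappa2\beta^2h\psi(h).
\end{equation}
Put $D=\max|h_i-h_{i'}|$. Since $m<b$, two values of $X$ differ by at least $\beta D/2$. As $e^{-y}\ge1-y+c\min(y^2,1)$, it follows that
$$-\log\E e^{-X}\le\E X-c_1\beta^2\min(D^2,1),$$
where $c_1>0$ depends only on $b$ and $m$. Since $0\le\omega\le1$ and $|\omega''|\le2$,
$$\E X\le\beta h-\kappa\beta^2m\big(\omega(h/m)-\min(D^2,1)\big).$$
Finally,
$$m\omega(h/m)-\omega(h)=\frac{(m-1)h^2}{(m+h)(1+h)}\ge\tfrac12h\psi(h).$$
So \eqref{one} holds once we fix $\kappa\le c_1/m$.

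For an integer $q\ge1$ let
$$\beta(A)=\Big(1+\frac\kappa2\log(1+e^{2q-A})\Big)^{-1}.$$
Then $0\le\beta'\le\frac\kappa2\beta^2$ and $|\beta''|\lesssim\beta$. Also $\beta(A)\lesssim1/q$ for $A\le q$, and $\beta(A)\gtrsim1$ for $A\ge2q$. Define
$$X_j=\sum_{Q\in\K_j}\Theta_{\beta(A_Q)}(h_Q),\qquad\Psi_j(g)=\int_Z(1-e^{-X_j})\,dx.$$
All children of $Q$ use the same value $\beta_+=\beta(A_Q+\psi(h_Q))$, and
$$\Theta_{\beta_+}(h_Q)-\Theta_{\beta(A_Q)}(h_Q)\le\tfrac\kappa2\beta_+^2h_Q\psi(h_Q).$$
By \eqref{one} and independence, for each fixed $g$,
\begin{equation}\label{super}
\E[\Psi_{j+1}(g)\mid\K_j]\le\Psi_j(g).
\end{equation}

{\it Step 2. Uniformity in $g$.}
Let $\epsilon=(d-a)/5>0$ and $\delta=b^{-j-1}$. We show that almost surely, for all large $j$, all $q\le j$ and all $g$ on $Z^*$,
\begin{equation}\label{unif}
\Psi_{j+1}(g)\le\Psi_j(g)+C\delta^\epsilon\|g\|.
\end{equation}

First let $g$ be a sum of atoms of mass $\tau=\delta^{a+\epsilon}$ at points of $\delta^2\Z^2\cap Z^*$, with repetitions allowed. Since $0\le\Psi_{j+1}\le1$, we may assume $\|g\|\le\delta^{-\epsilon}$. There are at most $\exp(Cj\delta^{-a-2\epsilon})$ such measures.

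Given $\K_j$, the quantity $\Psi_{j+1}(g)$ depends on $m^j$ independent choices. Each choice changes it by at most $Cm^{-j}\|g\|$. By \eqref{super} and the bounded differences inequality \cite{McD},
$$\mathbb P\big(\Psi_{j+1}(g)>\Psi_j(g)+\delta^\epsilon\|g\|\big)\le\exp(-c\delta^{2\epsilon-d}).$$
Because $d-2\epsilon>a+2\epsilon$, a union bound and the Borel--Cantelli lemma give \eqref{unif} for all these atomic measures.

We pass to general $g$ by Maurey's sampling argument. Let $X$ be $X_j$ or $X_{j+1}$, regarded as a function of the variables $h_Q\ge0$, $Q\in\K_0\cup\dots\cup\K_{j+1}$. Differentiate along a vector $(v_Q)$, and put $v=\sum|v_Q|$. The first two derivatives of each $A_Q$ are $O(v)$ and $O(v^2)$. The first two derivatives of $\Theta_{\beta(A)}(h)$ in $A$ are $O(\Theta)$, and its other derivatives of order one or two are $O(1)$. Thus $|X'|\lesssim(1+X)v$ and $|X''|\lesssim(1+X)v^2$. Hence
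\begin{equation}\label{der}
|(e^{-X})'|\lesssim v,\qquad|(e^{-X})''|\lesssim v^2,
\end{equation}
uniformly in $j$ and $q$. Moreover,
$$\sum_{Q\in\K_i}\|k_Q(\cdot-z)-k_Q\|_1\lesssim b^i|z|,\qquad\Big\|\sum_{Q\in\K_i}k_Q\Big\|_2^2\le b^{ia}.$$

By \eqref{der} and the first of these bounds, moving all mass of $g$ to nearest grid points changes $\Psi_j$ and $\Psi_{j+1}$ by $O(\delta\|g\|)$. By \eqref{der} and the second bound, their second derivatives with respect to the mass $g_y$ at a grid point $y$ are $O(\delta^{-a})$.

Now replace the masses $g_y$, one at a time, by $\tau$ times independent Poisson variables of mean $g_y/\tau$. The new masses have mean $g_y$ and variance $\tau g_y$. By Taylor's formula, the Poisson expectations of $\Psi_j$ and $\Psi_{j+1}$ differ from their previous values by $O(\tau\delta^{-a}\|g\|)=O(\delta^\epsilon\|g\|)$. Averaging the atomic inequality proves \eqref{unif}.

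On $\K_q$ we have $A_Q\le q$, so $\Psi_q(g)\lesssim\|g\|/q$. For large $q$, summing \eqref{unif} gives $\Psi_j(g)\lesssim\|g\|/q$ for all $j\ge q$. Consequently
$$\int_Z\min\Big(\sum_{Q\in\K_j}\chi_{\{A_Q\ge2q\}}h_Q,\,1\Big)dx\lesssim\frac{\|g\|}q .$$
Let $g\in L^1$. For $Q_0\in\K_i$, the sum of $h_Q$ over $Q\in\K_j$ with $Q\subset Q_0$ tends in $L^1$, as $j\to\infty$, to $\int_{Q_0}\int_1^2g(x-(t,tu))\,dt\,d\nu(u)$. Also $A_Q\ge A_{Q_0}$ for these $Q$. Letting $j\to\infty$ and then $i\to\infty$, we get
\begin{equation}\label{H}
\int_Z\min(H,1)\,dx\lesssim\frac{\|g\|_1}q,
\end{equation}
where
$$H(x)=\int_1^2\!\!\int_{\{u:\,\sum_{Q\ni u}\psi(h_Q(x))>2q\}}g(x-(t,tu))\,d\nu(u)\,dt .$$

{\it Step 3. Comparison with the potential $U$.}
Let $E$ be the set of $x\in Z$ such that $h_Q(x)>1$ for some $Q\in\bigcup_j\K_j$. We first show that
\begin{equation}\label{vit}
|E|\lesssim\|g\|_1.
\end{equation}
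Push $g\,dy\otimes\nu$ forward by the map $\ell(y,u)=(y_2-uy_1,u)$. Suppose that $h_Q(x)>1$ and $|Q|=r$, and fix $u\in Q$. The set $x-\operatorname{supp}k_Q$ has $g$-mass at least $r^a$. So the disc of radius $Cr$ about $\ell(x,u)$ has mass at least $r^ar^d=r$. By Vitali's lemma, all these centres are covered by discs whose radii $r_i$ have sum $\lesssim\|g\|_1$. The points $x\in Z$ that correspond to one such disc lie in a strip of width $Cr_i$. This proves \eqref{vit}.

Now let $g_0$ be the function in the proposition, restricted to $[-3,2]^2$. This restriction does not change the potential on $Z^*$. We may assume that $\Lambda$ is large. Put $e=\Lambda^{-1/3}$, and apply the preceding estimates to $g=eg_0$. If $\|g\|_1\ge1$ there is nothing to prove. Otherwise, every $y\in Z^*$ with $Ug_0(y)\ge\Lambda$ satisfies
\begin{equation}\label{near}
\int_{|z|\le e/2}|z|^{-a}g(y-z)\,dz\ge\Lambda^{2/3}-(2/e)^a\ge\tfrac12\Lambda^{2/3}.
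\end{equation}

For $0<|z|\le e/2$, let $j\ge0$ be the largest integer with $2|z|\le eb^{-j}$. Suppose that $1+e\le t\le2-e$ and $\operatorname{dist}(u,b^{-j}\Z)>eb^{-j}$. Then the interval $Q\ni u$ of length $b^{-j}$ satisfies
$$k_Q((t,tu)+z)\ge\tfrac12b^{ja}\gtrsim(e/|z|)^a.$$
By \eqref{reg}, for each $z$ the condition on $u$ fails on a set of $\nu$-measure $O(e^d)$. By Markov's inequality, for all $u$ outside a set of measure $O(e^d)$, the points $z$ for which it holds carry half of the integral in \eqref{near}. Thus, for $(t,u)$ outside a set of measure $O(e^d)$ depending on $y$, the point $x=y+(t,tu)$ satisfies
$$\sum_{Q\ni u}h_Q(x)\gtrsim e^a\Lambda^{2/3}\ge\Lambda^{1/2}.$$
On $Z\setminus E$ we have $\psi(h_Q)\ge h_Q/4$ for all $Q\in\bigcup_j\K_j$. Take $q=\lfloor c\Lambda^{1/2}\rfloor$ with $c$ small. Then, on $Z\setminus E$,
$$\mu*(g_0\chi_{\{Ug_0\ge\Lambda\}})\le e^{-1}H+H_1,\qquad\|H_1\|_1\lesssim e^d\|g_0\|_1.$$
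By \eqref{H} and \eqref{vit}, the required integral over $Z$ is at most $C(e+q^{-1}+e^d)\|g_0\|_1\lesssim\Lambda^{-d/3}\|g_0\|_1$. \qed

\section{Proof of Theorem \ref{thm:T} (II)}

It remains to prove \eqref{large}. Fix $s\ge1$ and $|\Omega|\le1$. By monotone convergence we may work with finitely many scales $k$.

We write $F=\Oh(t)$ if $|F|\le F'+F''$ with $\|F'\|_1+\|F''\|_2^2\lesssim t$. In that case $|\{|F|>\delta\}|\lesssim t/\delta^2$ for $0<\delta\le1$. If $F_i=\Oh(t_i)$ uniformly in $i$, then
$$\Big(\sum_i|F_i|^2\Big)^{1/2}=\Oh\Big(\sum_it_i\Big),\qquad\sum_{i=1}^L|F_i|=\Oh\Big(L\sum_{i=1}^Lt_i\Big).$$
The following proposition is proved in Section 3.3.

\begin{proposition}\label{key}
There is $\gamma_1>0$ with the following property. Let $J_k\subset I_k$ be intervals, let $0\le g_k\le f_{k-s}$, and put $g_k^\circ=g_k-\phi_{k-s}*g_k$. Then
$$\sum_k\int_{J_k}S_rg_k^\circ\,\frac{dr}r=\Oh\Big(2^{-\gamma_1s}\sum_k\|g_k\|_1\Big).$$
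\end{proposition}

Put $p=\lceil\gamma_1s/(9n)\rceil$ and $L=2^{4np}$, so that $L^22^{-\gamma_1s}\lesssim2^{-p}$. Let $\V_{\rm long}$ be the supremum defining $\V$, taken over dyadic radii only. Then
$$\V\le\V_{\rm long}+2\Big(\sum_k\V_k^2\Big)^{1/2}.$$
We show that, outside a set of measure $O(2^{-p}\|f\|_1)$,
\begin{equation}\label{goal}
\V(B^s)\le C2^{-p}+\Oh(2^{-p}\|f\|_1).
\end{equation}
Chebyshev's inequality at height $2^{-p/3}$ then gives \eqref{large}.

\subsection{The estimate of the short variation}

Cut $I_k$ into $L$ equal intervals $J$. Then
$$\V_k(B^s)\le\sum_J\Big|\int_JB^s_r\frac{dr}r\Big|+2\Big(\sum_J\Big(\int_J|B^s_r|\frac{dr}r\Big)^2\Big)^{1/2}.$$
With $l=k-s$, positivity gives
$$|B^s_r|\le S_r^+(f_l-\bar f_l)+2S_r^+\bar f_l.$$
Proposition \ref{key} applies to the terms containing $f_l-\bar f_l$, both for $S_r$ and for $S_r^+$. By \eqref{good}, $\|\int_JS_r^+\bar f_l\,dr/r\|_2^2\lesssim L^{-2}\|f_l\|_1$. Therefore
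$$\Big(\sum_k\V_k(B^s)^2\Big)^{1/2}=\Oh\big((L^22^{-\gamma_1s}+L^{-1})\|f\|_1\big)=\Oh(2^{-p}\|f\|_1).$$

\subsection{The estimate of the long variation}

For a dyadic cube $P$ of side $2^{k+1}$, where $k=k(P)$, put
$$f_P=f_{k-s}\chi_P,\qquad\bar f_P=\phi_{k-s}*f_P,\qquad v_P=\int_{I_k}S_r(f_P-\bar f_P)\frac{dr}r .$$
The function $v_P$ is supported in $3P$. The dyadic cubes split into $3^n$ families such that, within each family, any two of the cubes $3P$ are nested or disjoint \cite{LN}. We treat one family. Define
$$\alpha_P=\frac{\|f_P\|_1}{|P|},\qquad\tau_P=\sum_{3P'\supsetneq3P}\alpha_{P'}.$$
We discard the set where $\sum_P\alpha_P\chi_{3P}>2^p$, which has measure $O(2^{-p}\|f\|_1)$.

For $0\le q\le2^pL$, consider the cubes with $q\le L\tau_P<q+1$. Let $\mathcal A_q$ consist of those with $L(\tau_P+\alpha_P)<q+1$, and let $\mathcal B_q$ consist of the others. At a remaining point $x$, list the cubes with $x\in3P$ by decreasing size. Each $\mathcal A_q$ occupies consecutive places in this list, and its members there have $\sum\alpha_P\le1/L$. Each $\mathcal B_q$ occupies at most one place. So the long variation is at most
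\begin{equation}\label{blocks}
\sum_q\Big|\sum_{P\in\mathcal A_q}v_P\Big|+\sum_q\Big|\sum_{P\in\mathcal B_q}v_P\Big|+2\Big(\sum_q\Big(\sum_{P\in\mathcal A_q}|v_P|\Big)^2\Big)^{1/2}.
\end{equation}
By Proposition \ref{key}, the first two terms are $\Oh(2^pL2^{-\gamma_1s}\|f\|_1)$. For the last term use
$$|v_P|\le\sigma_k*(f_P-\bar f_P)+2(\sigma_k-\sigma_k*\phi_{k-p})*\bar f_P+2\sigma_k*\phi_{k-p}*\bar f_P .$$
Summing over $P\in\mathcal A_q$ gives three functions $Y_q^1,Y_q^2,Y_q^3$.

Proposition \ref{key} with $\Omega=1$ gives $(\sum_q|Y^1_q|^2)^{1/2}=\Oh(2^{-\gamma_1s}\|f\|_1)$.

By \eqref{decay}, $\sum_k|\widehat{\sigma_k}(1-\widehat{\phi_{k-p}})|^2\lesssim2^{-2dp}$. The Cauchy--Schwarz inequality, Plancherel's theorem and \eqref{good} then give $\sum_q\|Y_q^2\|_2^2\lesssim2^{-2dp}\|f\|_1\le2^{-p}\|f\|_1$.

Finally, $\sigma_k*\phi_{k-p}*\bar f_P\lesssim2^{np}\alpha_P\chi_{3P}$. Hence $Y_q^3\lesssim2^{np}/L$, and
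$$\Big(\sum_q|Y_q^3|^2\Big)^{1/2}\lesssim2^{np}L^{-1}(2^pL)^{1/2}\le2^{-p}.$$
Inserting these bounds in \eqref{blocks} completes the proof of \eqref{goal}.

\subsection{Proof of Proposition \ref{key}}

For $\zeta\in\R^2$ let
$$\mathfrak m(\zeta)=\int\frac{d\nu(u)}{1+|\zeta_1+u\zeta_2|},\qquad\mathfrak d(\zeta)=\min_{u\in K}|\zeta_1+u\zeta_2|.$$
By \eqref{reg}, $\nu\{u:|\zeta_1+u\zeta_2|\le t\}\lesssim(t/|\zeta|)^d$. Summing over dyadic $t\gtrsim1+\mathfrak d(\zeta)$ gives
\begin{equation}\label{m}
\mathfrak m(\zeta)\lesssim|\zeta|^{-d}(1+\mathfrak d(\zeta))^{-a}.
\end{equation}

\begin{lemma}\label{L2}
There is $\gamma_2>0$ with the following property. If the finite measures $\kappa_k$ satisfy $|\widehat{\kappa_k}(\xi)|\le\mathfrak m(2^k\bar\xi)(1+2^k|\xi'|)^{-n}$, then
$$\Big\|\sum_k\kappa_k*g_k^\circ\Big\|_2^2\lesssim2^{-\gamma_2s}\sum_k\|g_k\|_1 .$$
\end{lemma}

\begin{proof}
We begin with one scale. After a dilation we may take $k=0$. Write $g=g_0$ and $\ell=2^{-s}$. Let $\Gamma(z')=\exp(-\sum_{i\ge3}|z_i|)$ and $\tilde g=g(-\cdot)$, and define
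$$\Pi(z)=\int_{\R^{n-2}}(g*\tilde g)(z,z')\Gamma(z')\,dz',\qquad z\in\R^2.$$
Then $\Pi\ge0$ and
\begin{equation}\label{Pihat}
\widehat\Pi(\zeta)\gtrsim\int|\widehat g(\zeta,\xi')|^2(1+|\xi'|)^{-2(n-2)}d\xi' .
\end{equation}
Moreover,
\begin{equation}\label{Pi}
\int_{|z|\le\ell}|z|^{-a}\Pi\lesssim\ell^{2-a}\|g\|_1,\qquad\int_{|z|\le R}\Pi\lesssim R^2\|g\|_1\quad(R\ge\ell).
\end{equation}
The second bound follows from \eqref{dens}. For the first, cut $\R^n$ into cubes $P$ of diameter $\ell$. The kernel $|\bar z|^{-a}$ is positive definite, so Lemma \ref{dec}(ii) gives
$$\int_P\!\int_{P'}\frac{g(x)g(y)}{|\bar x-\bar y|^a}\,dx\,dy\lesssim\ell^{n-a}\Big(\int_Pg+\int_{P'}g\Big).$$
For fixed $P$, sum $\sup_{P-P'}\Gamma$ over the cubes $P'$ whose projections to $\R^2$ are within $\ell$ of that of $P$. This sum is $O(\ell^{2-n})$, and the first bound follows.

Next we show that, for $w>0$ and $R\ge w/2$,
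\begin{equation}\label{box}
\int_{\{|\zeta|\le1/w,\ \mathfrak d(\zeta)\le1/R\}}\widehat\Pi(\zeta)\,d\zeta\lesssim\frac1{wR^a}\int_{|z|\le4R}\frac{\Pi(z)}{(w+|z|)^d}\,dz.
\end{equation}
Let $\{u_i\}$ be a maximal $w/R$-separated subset of $K$. The region on the left is covered by the boxes $\{|\zeta_2|\le1/w,\ |\zeta_1+u_i\zeta_2|\le2/R\}$. Majorize the indicator of each box by a product of Fej\'er kernels whose inverse Fourier transform is $O(1/(wR))$ and is supported in
$$\{|z_1|\le R,\ |z_2-u_iz_1|\le w\}.$$
By \eqref{reg}, a point $z$ lies in $O(R^d(w+|z|)^{-d})$ of these sets. This proves \eqref{box}.

Put $\epsilon=(2d-1)/4$. Take $w=2^{-j}$ and $R=2^i$, where $j>s/2$ and $-j-1\le i\le\epsilon j$. Split the right side of \eqref{box} at $|z|=\ell$. Since $1/2<d<1$,
$$\sum_{j\in\Z}2^{-j(2d-1)}(2^{-j}+|z|)^{-d}\lesssim|z|^{-a}.$$
Also $\int_{\ell<|z|\le4R}|z|^{-d}\Pi\lesssim R^{2-d}\|g\|_1\le2^{2\epsilon j}\|g\|_1$. So by \eqref{Pi} there are numbers $e_j$, independent of $i$, with
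\begin{equation}\label{eij}
2^{-2jd}\int_{\{|\zeta|\le2^j,\ \mathfrak d\le2^{-i}\}}\widehat\Pi\lesssim2^{-ia}e_j\|g\|_1,\qquad\sum_{j>s/2}e_j\lesssim2^{-\epsilon s}.
\end{equation}

We now sum over the scales. Put $i_j=\lfloor\epsilon j\rfloor$ and
$$A_{k,j}=\{\xi:2^{j-1}<2^k|\bar\xi|\le2^j\},\qquad j>s/2.$$
For each $k$, partition $\bigcup_jA_{k,j}$ into the sets
\begin{align*}
D_{k,i}&=\bigcup_{j:\,i_j>i}A_{k,j}\cap\{2^{-i-1}<2^k\mathfrak d(\bar\xi)\le2^{-i}\}&&(i\in\Z),\\
D'_{k,j}&=A_{k,j}\cap\{2^k\mathfrak d(\bar\xi)\le2^{-i_j}\}&&(j>s/2).
\end{align*}
By \eqref{m}, \eqref{Pihat} and \eqref{eij},
$$\int_{D_{k,i}}|\widehat{\kappa_k}\widehat{g_k^\circ}|^2\lesssim2^{-a|i|-\epsilon s}\|g_k\|_1,\qquad\int_{D'_{k,j}}|\widehat{\kappa_k}\widehat{g_k^\circ}|^2\lesssim2^{-a\epsilon j}\|g_k\|_1.$$
For fixed $i$ the sets $D_{k,i}$ are disjoint in $k$, and so are the sets $D'_{k,j}$ for fixed $j$. Orthogonality in $k$, followed by the triangle inequality in $i$ and $j$, gives the required bound for these frequencies.

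At the remaining frequencies, $2^k|\bar\xi|\le2^{s/2}$. There we use $|\widehat{g_k^\circ}|\lesssim2^{k-s}|\xi||\widehat{g_k}|$ and
$$\sum_{k:\,2^k|\bar\xi|\le2^{s/2}}\big(2^{k-s}|\xi|(1+2^k|\xi'|)^{-2}\big)^2\lesssim2^{-s}.$$
By the Cauchy--Schwarz inequality in $k$ and \eqref{Pihat}, we need only the single-scale bound
$$\int_{|\zeta|\le1/\ell}\widehat\Pi\lesssim\ell^{-2}\int_{|z|\le2\ell}\Pi\lesssim\|g\|_1,$$
which follows from \eqref{Pi}.
\end{proof}

For $n=2$ the lemma already contains Proposition \ref{key}. In general we combine it with the decomposition of \cite{Se}. Put $\mathfrak g=\sum_k\|g_k\|_1$, and let $v$ be the sum in the proposition.

Let $\delta=b^{-j_0}$, with $j_0$ chosen below. In \eqref{Sigma}, a sign, an interval $Q\in\K_{j_0}$ and a grid cube $P\subset[0,1]^{n-2}$ of side $\delta$ determine a cell $c\subset\mathbf S^{n-1}$. There are $2/\omega$ cells, each of $\Sigma$-measure $\omega=\delta^{n-2+d}$. Write $v=\sum_cv_c$ accordingly.

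Fix $\theta_c\in c$. Let $P_c$ be the operator with multiplier $\chi(\theta_c\cdot\xi/(C\delta|\xi|))$, where $\chi$ is a smooth bump equal to one on $[-1,1]$ and $C$ is large. On the support of the multiplier of $I-P_c$ we then have $|\theta\cdot\xi|\ge\delta|\xi|$ for all $\theta\in c$. One integration by parts in $r$ shows that, for $\theta\in c$, the operator
$$h\longmapsto(I-P_c)\Delta_j\int_{J_k}h(\cdot-r\theta)\frac{dr}r$$
has norm $\lesssim\delta^{-C}\min(1,2^{-j-k})$ on $L^1$. At frequency $2^j$, the factor $1-\widehat{\phi_{k-s}}$ contributes a further $\min(1,2^{j+k-s})$. Summing in $j$ and $k$ and integrating in $\theta$, we get
\begin{equation}\label{off}
\Big\|\sum_c(I-P_c)v_c\Big\|_1\lesssim\delta^{-C}s2^{-s}\mathfrak g .
\end{equation}

For the other part, let $\varphi_P\ge\chi_P$ be a smooth bump adapted to $P$. Define positive measures by
$$\int F\,d\kappa^c_k=\int_{2^{k-1}/\sqrt n}^{2^k}\int_Q\int F(\pm t(1,u,\eta))\varphi_P(\eta)\,d\eta\,d\nu(u)\frac{dt}t,$$
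with the sign of $c$. Then
$$|v_c|\le\sum_k\kappa_k^c*g_k^\circ+2\sum_k\kappa_k^c*\phi_{k-s}*g_k .$$
The decay of $\widehat{\varphi_P}$ and one integration by parts in $t$ show that a constant multiple of $\delta^C\kappa_k^c$ satisfies the hypothesis of Lemma \ref{L2}. This bounds the first sum.

By the one-dimensional maximal theorem, the operator $h\mapsto\sup_k\kappa_k^c*|h|$ and its reflection have norm $O(\omega)$ on $L^2$. By duality and \eqref{good}, the second sum has squared $L^2$ norm $O(\omega^2\mathfrak g)$. Thus
$$\|v_c\|_2^2\lesssim(\delta^{-C}2^{-\gamma_2s}+\omega^2)\mathfrak g.$$
By \eqref{slab}, each $\xi\ne0$ lies in the support of $O(\delta^d/\omega)$ of the multipliers of the $P_c$. Therefore
\begin{equation}\label{on}
\Big\|\sum_cP_cv_c\Big\|_2^2\lesssim\frac{\delta^d}\omega\sum_c\|v_c\|_2^2\lesssim(\delta^{-C}2^{-\gamma_2s}+\delta^d)\mathfrak g .
\end{equation}
Choose $\delta\approx2^{-c_0s}$ with $c_0>0$ small. Then \eqref{off} and \eqref{on} prove Proposition \ref{key}, and the proof of Theorem \ref{thm:T} is complete. \qed

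\section{Proof of Theorem \ref{thm:M}}

We use \eqref{split} again and treat its three terms in turn.

Let $A_{t,\theta}G=t^{-1}\int_0^tG(\cdot-r\theta)\,dr$. Integration by parts gives
$$M_{\Omega,t}G=\int\Omega(\theta)\Big(A_{t,\theta}G-(n-1)\int_0^1v^{n-1}A_{vt,\theta}G\,dv\Big)d\Sigma(\theta).$$
By (J1), (J3) and Minkowski's inequality, $\mathbf J(\mathcal M_\Omega G)^2\lesssim\|G\|_2^2\lesssim\|f\|_1$.

The $l$-th term of $R$ contributes
$$t^{-n}\int_0^{\min(t,2^l)}S_r\bar f_l\,r^{n-1}dr.$$
For $t\le2^l$ this equals $\int_0^1S_{vt}\bar f_l\,v^{n-1}dv$, whose derivative in $t$ has $L^1$ norm $O(2^{-l}\|f_l\|_1)$. For $t>2^l$ it equals $(2^l/t)^nM_{\Omega,2^l}\bar f_l$. So the total variation in $t$ of the contribution of $R$ has $L^1$ norm $O(\|f\|_1)$.

The contribution of $B$ is
$$t^{-n}\int_0^tB_r\,r^{n-1}dr=\int_0^1nv^{n-1}\Big(\int_{vt}^tB_r\frac{dr}r\Big)dv.$$
By Minkowski's inequality, its $2$-variation is at most $2\V(B)$. This is controlled by \eqref{E3}, whose proof did not use \eqref{canc}.

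These three estimates give the jump inequality, and (J1) gives the variational one. In particular, for $f\in L^1$ the averages converge almost everywhere as $t\to0$. The limit is identified by their convergence in $L^1$. The case $f\in L^1_{\rm loc}$ follows by localization. \qed

\end{document}
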